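# Minimal layered automata from semigroups of loops: A short proof of canonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casares, Löding and Walukiewicz proved that every ω-regular language has a canonical minimal consistent layered automaton, computable in polynomial time from any consistent layered automaton for the language. We give a short, self-contained proof of this theorem. We define the canonical automaton from the language alone: each layer is generated by the largest prefix sets of semigroups of loops that the previous layer classifies wrongly. A single induction then finds this automaton, layer by layer, as a quotient of a part of any equivalent consistent layered automaton. The same induction is the minimisation algorithm.

## 1 Introduction

A regular language of finite words has a least deterministic automaton, which is a quotient of the reachable part of every other one. Deterministic parity automata enjoy no such property. Abu Radi and Kupferman [1] recovered canonicity and efficient minimisation for coBüchi languages by passing to history deterministic automata. Casares, Löding and Walukiewicz [6] extended this to all ω-regular languages with their model of *layered automata*.

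Their proof has several stages. Acceptance is analysed with longest suffix resolvers, and language inclusion is reduced to a Rabin game. Four transformations, each with its own correctness proof, bring an automaton into a normal form. A construction of central sequences shows that the normal form is unique. A description of the result in terms of the language alone requires a further development, based on congruences over tuples of words.

In this work we start from a description in terms of the language, chosen so that the rest follows from one comparison lemma.

### Contributions

We give a new proof of the main theorem of [6, Thm. 1.1], in the stronger form of [6, Thm. 5.1 and Cor. 5.2]. Section and theorem numbers for [6] refer to its arXiv version of January 2026.

**Theorem 1.1** (Casares, Löding, Walukiewicz). *Every ω-regular language $L$ is recognised by a consistent layered automaton $\mathcal A_L$ such that the following hold for every consistent layered automaton $\mathcal A$ recognising $L$.*

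1. *Some subautomaton of $\mathcal A$ has a surjective strong morphism to $\mathcal A_L$. Moreover, $\mathcal A_L$ has at most as many states, and at most as many leaves, as $\mathcal A$.*
2. *$\mathcal A_L$ can be computed from $\mathcal A$ in polynomial time.*

**Canonicity by definition.** The automaton $\mathcal A_L$ is defined in a few lines from $L$ (Definition 4.1), so no uniqueness argument is needed.

**One induction.** Lemma 4.4 compares a layer of $\mathcal A_L$ with an arbitrary consistent automaton for $L$. It gives at once the finiteness and correctness of $\mathcal A_L$, the subautomaton, the morphism and the algorithm. The only preprocessing is to delete transitions that lie on no cycle.

**An algorithm without games.** The algorithm uses only reachability and inclusion tests for deterministic automata over finite words (Section 5).

We use no result of [6]. In particular, we start from the alternating semantics of layered automata and prove what we need about it. As a by-product, we recover the characterisation of $\mathcal A_L$ by normality, centrality and safe minimality (Proposition 4.5).

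### Related work

The model and the theorem are due to [6], and several of our steps have counterparts there. Proposition 3.3 is a version for loops of their semantics via safe languages. Lemma 4.3 is their separation of SCCs, and skipping inactive states does the job of their lowering operation. Our wrong loops are close to the witnesses used in their congruence [6, Sect. 6], which builds on [2, 11]. Keeping the components with maximal safe languages and merging equivalent states goes back to [1].

Taking maximal objects of opposite acceptance as children is the principle of Zielonka trees [12] and of the alternating cycle decomposition [5]. Ehlers [7] minimises rerailing automata by analysing how their components must be nested, starting from a chain of coBüchi automata. Lemma 3.2 is the classical minimal-rank argument for synchronising words. Arguments of this kind underlie the uniqueness of Fischer covers of sofic shifts [8, 10], the inclusion test of Cai and Frongillo [4], and the central sequences of [6].

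To our knowledge, the definition of $\mathcal A_L$ through semigroups of wrong loops, and the resulting proof, are new.

## 2 Preliminaries

**Words.** The alphabet $\Sigma$ is finite. For a language $X$, we write $u^{-1}X=\{w \mid uw\in X\}$, and $\mathrm{Pref}(X)$ for the set of prefixes of its words, including $\varepsilon$. A *semigroup* is a non-empty subset of $\Sigma^+$ closed under concatenation. Powers of words always have positive exponent.

We use the following classical facts [3, 9]. Nondeterministic Büchi automata and deterministic parity automata recognise the same languages, called *ω-regular*. These are closed under Boolean operations and residuals, and every non-empty one contains a word $uv^\omega$.

**Transition systems.** All transition systems are deterministic and possibly partial. We write $qu$ for the state reached from $q$ on $u$, if it exists. A state *reads* a finite or infinite word if it has a run on that word, and $F(q)$ is the set of finite words read by $q$. A *loop* at $q$ is a word $v\in\Sigma^+$ with $qv=q$. SCC stands for strongly connected component.

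In a finite system, if $q$ reads $v^\omega$, then some power of $v$ is a loop at some state $qv^i$. We refer to this as *pumping*.

**Layered automata.** The remaining definitions are those of [6]. A *layered automaton* consists of finite transition systems $\mathcal T_1,\dots,\mathcal T_d$, its *layers*, with disjoint sets of states. Each state $q$ on layer $x+1$ has a *parent* $\mu(q)$ on layer $x$, and
$$\mu(qa)=\mu(q)a\qquad\text{whenever $qa$ is defined.}$$
Layer 1 is complete, and all its states are reachable from an initial state $q_{\mathsf{init}}$.

The states thus form a forest whose *roots* are the states of layer 1. A state counts as its own ancestor. We say that $q$ is *below* $p$ if $p$ is an ancestor of $q$, and that two states are *comparable* if one is below the other. A state is *even* or *odd* according to its layer. Words read by a state are read by its ancestors, and loops at a state are loops at its ancestors.

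**Semantics.** Given $w\in\Sigma^\omega$, known to both of them, Eve and Adam move a token on the leaves. It starts on a fixed leaf below $q_{\mathsf{init}}$. When the next letter is $a$, let $p$ be the deepest ancestor of the token that reads $a$, and let $x$ be its layer. The move has *priority* $x$, and the token goes to a leaf below $pa$. Eve chooses this leaf if $x$ is odd, and Adam chooses it if $x$ is even.

Eve wins if the least priority occurring infinitely often is even. The automaton *recognises* the set of words on which she has a winning strategy. Our arguments apply to every choice of the initial leaf.

**Consistency.** A state $q$ *decides* $w\in\Sigma^\omega$ if it reads $w$ and there is no factorisation $w=uw'$ such that a child of $qu$ reads $w'$. In [6] this is called strong acceptance for even $q$, and strong rejection for odd $q$. Note that if $q$ decides $uw$, then $qu$ decides $w$. The automaton is *consistent* if no word is decided both by an even state and by an odd state of the same tree.

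**Morphisms.** A *morphism* of layered automata is a map $\varphi$ on states that preserves the initial state and the ancestor relation, and satisfies $\varphi(qa)=\varphi(q)a$ whenever $qa$ is defined. It need not preserve layers. It is *strong* if $\varphi(q)a$ is defined only when $qa$ is. A *subautomaton* of $\mathcal A$ is a layered automaton with an injective morphism to $\mathcal A$.

## 3 Layered automata through their loops

In this section we show that the language of a consistent layered automaton, and consistency itself, can be read off certain loops.

### 3.1 Decisive loops

A loop at $q$ is *decisive* if no child of $q$ reads it. Let $K(q)$ be the set of decisive loops at $q$, and call $q$ *active* if $K(q)\neq\emptyset$. We record two observations.

**(K1)** If $qu=q'$ and $q'v=q$, then $vK(q)u\subseteq K(q')$. Indeed, $v$ leads a child of $q'$ either nowhere or to a child of $q$. So being active depends only on the SCC of a state. Taking $q'=q$ and $u=\varepsilon$, we see that for active $q$ the set $K(q)$ is a semigroup, and every loop at $q$ is a prefix of a word in $K(q)$.

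**(K2)** If $v\in K(q)$, then $q$ decides $v^\omega$. Otherwise a run one layer deeper would, at the end of the current copy of $v$, reach a child of $q$ that reads $v$. Conversely, if $v$ is a loop at $q$ and no child of $q$ reads $v^\omega$, then a power of $v$ is in $K(q)$, as there are finitely many children.

**Lemma 3.1.** *If $v$ is a loop at $p$, then some power of $v$ is decisive at some state below $p$.*

*Proof.* Take a deepest state $q$ below $p$ that reads $v^\omega$. Every $qv^i$ is such a state too, so by pumping we may assume that a power of $v$ is a loop at $q$. No child of $q$ reads $v^\omega$, and (K2) applies. ∎

**Lemma 3.2.** *Let $N$ be a semigroup and $H$ a finite set of states such that $Hv\subseteq H$ for all $v\in N$, where $Hv=\{hv \mid h\in H \text{ reads } v\}$. If every word of $N$ is read by some state of $H$, then one state of $H$ reads all words of $N$.*

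*Proof.* Choose $v\in N$ with $|Hv|$ least. This set is non-empty, so pick $h\in Hv\subseteq H$. If $h$ did not read some $z\in N$, we would have $|Hvz|<|Hv|$, although $vz\in N$. ∎

### 3.2 Semantics via loops

**Proposition 3.3.** *Let $L$ be ω-regular. A layered automaton is consistent and recognises $L$ if and only if the following two conditions hold.*

- **(R)** *The residual $u^{-1}L$ depends only on the root $q_{\mathsf{init}}u$. We denote it by $L_q$, for every $q$ below this root.*
- **(S)** *For every state $q$ and every $v\in K(q)$, we have $v^\omega\in L_q$ if and only if $q$ is even.*

*Proof.* Call $q$ a *judge* of $w$ if, for some factorisation $w=uw'$, the state $q$ is below $q_{\mathsf{init}}u$ and decides $w'$. We first show the following, for any layered automaton.

> Every word $w$ has a judge. If all its judges are even, Eve has a winning strategy on $w$. If all are odd, Adam has one.

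Say that a player is *greedy* if, when choosing a leaf below a state $p$, they choose whenever possible a leaf below a child of $p$ that reads the rest of $w$. Consider a play in which $x$ is the least priority occurring infinitely often, and in which the player who moves at priority $x$ is greedy.

After some prefix $u$ of $w=uw'$, all priorities are at least $x$. From then on, the ancestors of the token on layer $x$ form a run on $w'$, starting in a state $q$ below $q_{\mathsf{init}}u$. Suppose that $q$ does not decide $w'$. Then, from some position on, the current state of this run always has a child that reads the rest of the word. At the next move of priority $x$, the greedy player puts the token below such a child. All later priorities then exceed $x$, a contradiction. So $q$ is a judge of $w$ on layer $x$.

Letting both players be greedy, we obtain a judge. Moreover, a greedy Eve can lose only if there is an odd judge, and a greedy Adam only if there is an even one. This proves the claim.

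Suppose that the automaton is consistent and recognises $L$. A judge can be advanced along its run to any later position of the word. By consistency, all judges of a word therefore have the same parity, so a word is in $L$ exactly when it has an even judge. For a word $uw$ we may take the judge at a position after $u$, so membership of $uw$ depends only on $q_{\mathsf{init}}u$ and $w$. This is (R). If $q$ is below $q_{\mathsf{init}}u$ and $v\in K(q)$, then $q$ is a judge of $uv^\omega$ by (K2). This gives (S).

Conversely, assume (R) and (S). We show that whenever $q$ decides $w$, we have $w\in L_q$ if and only if $q$ is even. The words decided by $q$ form the difference of two Büchi-recognisable languages. So the counterexamples for $q$ form an ω-regular language, and if there is one, there is one of the form $uv^\omega$. By pumping we may assume that $v$ is a loop at $qu$. Since $qu$ decides $v^\omega$, a power of $v$ is in $K(qu)$ by (K2). As $L_{qu}=u^{-1}L_q$, this contradicts (S).

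It follows that the automaton is consistent, and that all judges of $w$ are even if $w\in L$ and odd otherwise. By the claim, it recognises $L$. ∎

**Corollary 3.4.** *Every ω-regular language is recognised by a consistent layered automaton.*

*Proof.* Take a deterministic min-parity automaton for the language, with priorities $1,\dots,d$ on transitions and all states reachable. Let layer $x$ be a copy of it restricted to the transitions of priority at least $x$. The parent of a state is its copy on the previous layer. The decisive loops on layer $x$ are the loops of least priority exactly $x$, so (R) and (S) hold. ∎

## 4 A canonical minimal layered automaton

Fix an ω-regular language $L$. We define $\mathcal A_L$ and prove all of Theorem 1.1 except for the complexity bound.

### 4.1 Definition

Condition (S) says that a loop misclassified by the parity of its state must be read by a child. By Lemma 3.2, a whole semigroup of such loops must then be read by a single child. We build the children from this requirement.

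**Definition 4.1.** We define the layers $\mathcal C_1,\mathcal C_2,\dots$ of $\mathcal A_L$, and a residual $L_c$ for each state $c$.

The states of $\mathcal C_1$ are the residuals of $L$. The initial state is $L$, the transitions are $ca=a^{-1}c$, and $L_c=c$.

Let $c$ be a state of $\mathcal C_x$. A loop $v$ at $c$ is *wrong* if either $x$ is odd and $v^\omega\in L_c$, or $x$ is even and $v^\omega\notin L_c$. Put
$$\mathcal F(c)=\{\mathrm{Pref}(N)\mid N\text{ is a semigroup of wrong loops at }c\}.$$
The layer $\mathcal C_{x+1}$ consists of the pairs $(c,X)$ with $c\in\mathcal C_x$ and $X$ maximal for inclusion in $\mathcal F(c)$, together with all pairs reachable from them by the rule
$$(c,X)\,a=(ca,\;a^{-1}X),\qquad\text{defined exactly when }a\in X. \tag{1}$$
The parent of $(c,X)$ is $c$, and $L_{(c,X)}=L_c$.

In each of these pairs $c$ reads all words of $X$, so (1) makes sense and commutes with taking parents. We show below that the layers are finite and eventually empty. The empty layers are discarded.

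**Example 4.2.** Up to renaming, this is the first example of [6]. Let $L\subseteq\{0,1,2\}^\omega$ consist of the words with finitely many factors $00$ and infinitely many factors $11$. There is a single root.

Let $X$ be the set of finite words avoiding $00$. All wrong loops at the root lie in $X$. The words of $X$ ending in $11$ form a semigroup of wrong loops with prefix set $X$. Hence layer 2 has two states, given by $X$ and $0^{-1}X$.

On layer 2, a loop $v$ is wrong when $v^\omega$ avoids $11$. Let $Y$ be the set of finite words avoiding both $00$ and $11$. The maximal sets at the two states are $Y$ and $0^{-1}Y$, so layer 3 has three states, given by $Y$, $0^{-1}Y$ and $1^{-1}Y$. It has no wrong loops, and the construction stops.

### 4.2 Finding the canonical automaton in an arbitrary one

Let $\mathcal A$ be any consistent layered automaton recognising $L$. Call it *trim* if every transition outside layer 1 lies on a cycle.

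**Lemma 4.3.** *Deleting the transitions outside layer 1 that lie on no cycle yields a trim consistent layered automaton recognising $L$.*

*Proof.* The parent map sends cycles to cycles, so the result is a layered automaton. Its loops and condition (R) are unchanged. Let $v$ be decisive at $q$ after the deletion. If a child of $q$ read $v^\omega$ before the deletion, then by pumping a power of $v$ would be a loop at some child of $q$. This loop survives, which is impossible. So by (K2) a power of $v$ was decisive at $q$ before the deletion. Hence (S) is preserved, and Proposition 3.3 applies. ∎

The trimmed automaton is a subautomaton of $\mathcal A$ with the same forest, so we assume from now on that $\mathcal A$ is trim. If $q$ is active and not a root, every finite word it reads extends to a loop at $q$. By (K1),
$$F(q)=\mathrm{Pref}(K(q)). \tag{2}$$

A *cover* of $\mathcal C_x$ is a set $P$ of states of $\mathcal A$ with a surjection $\varphi\colon P\to\mathcal C_x$ such that:

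- $P$ is closed under transitions, and its states are pairwise incomparable and have the parity of $x$;
- $\varphi(pa)=\varphi(p)a$ for all $p\in P$ and $a\in\Sigma$, where either side is defined only if the other is;
- $L_{\varphi(p)}=L_p$ for all $p\in P$.

By (R), the roots form a cover of $\mathcal C_1$, with $\varphi(p)=L_p$. Given a cover $(P,\varphi)$ of $\mathcal C_x$, we now construct one of $\mathcal C_{x+1}$.

Consider the active states that have the parity of $x+1$ and lie below a state of $P$. Let $D$ be the set of topmost such states. Each $q\in D$ has a unique ancestor $\pi(q)$ in $P$, and $\pi(q)\ne q$ by parity. For $c\in\mathcal C_x$ and $q\in D$, put
$$D(c)=\{q\in D\mid \varphi(\pi(q))=c\},\qquad \psi(q)=\bigl(\varphi(\pi(q)),\,F(q)\bigr).$$

Suppose that $q\in D$ and $qa$ is defined. Since $\mathcal A$ is trim, $q$ and $qa$ lie in one SCC, and so do their ancestors on each layer. Being active and belonging to $P$ depend only on the SCC. Hence $qa\in D$ and $\pi(qa)=\pi(q)a$. So $D$ is closed under transitions, and rule (1) gives
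$$\psi(qa)=\psi(q)a, \tag{3}$$
where both sides are defined exactly when $a\in F(q)$.

**Lemma 4.4.** *Let $c\in\mathcal C_x$.*

- (a) *For every $q\in D(c)$, we have $F(q)\in\mathcal F(c)$.*
- (b) *Every member of $\mathcal F(c)$ is contained in $F(q)$ for some $q\in D(c)$.*

*Proof.* (a) By (K1) and (2), $K(q)$ is a semigroup with prefix set $F(q)$. Its words are loops at $q$, hence at $\pi(q)$, hence at $c$. They are wrong at $c$ by (S), because $L_q=L_c$ and $q$ has the parity of $x+1$.

(b) Let $N$ be a semigroup of wrong loops at $c$. By (3), $D(c)v\subseteq D(c)$ for all $v\in N$. By Lemma 3.2, it therefore suffices to find, for each $v\in N$, a state of $D(c)$ that reads $v$.

The word $v$ maps the finite non-empty set $\varphi^{-1}(c)$ into itself. So a power of $v$ is a loop at some $p\in\varphi^{-1}(c)$. By Lemma 3.1, a power of $v$ is decisive at some state $r$ below $p$. This state is active. Since $v$ is wrong at $c$ and $L_r=L_c$, condition (S) shows that $r$ has the parity of $x+1$. Thus $r$ has an ancestor $q\in D$. We have $\pi(q)=p$, so $q\in D(c)$, and $q$ reads $v$ because $r$ does. ∎

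By the lemma, $\mathcal F(c)$ has the same maximal members as the finite family $\{F(q)\mid q\in D(c)\}$, and every member of $\mathcal F(c)$ lies in a maximal one. This has two consequences.

First, call $q\in D(c)$ *maximal* if $F(q)$ is maximal in this family. The map $\psi$ sends the maximal states of $D$ onto the pairs that generate $\mathcal C_{x+1}$. Let $P'\subseteq D$ be the set of states reachable from maximal ones. By (3), the set $P'$ with the restriction of $\psi$ is a cover of $\mathcal C_{x+1}$.

Second, if $v$ is a wrong loop at $c$, then $\{v,v^2,\dots\}$ is a semigroup of wrong loops. So $v$ lies in a maximal $X\in\mathcal F(c)$, and $(c,X)$ reads $v$. Thus
$$\text{every wrong loop at $c$ is read by a child of $c$.} \tag{4}$$

*Proof of Theorem 1.1, except for item 2.* An automaton $\mathcal A$ as above exists by Corollary 3.4. Starting from its roots, we obtain covers $(P_x,\varphi_x)$ of $\mathcal C_x$ for all $x$. Each state of $P_{x+1}$ is strictly below a state of $P_x$. So $P_x$ is empty once $x$ exceeds the number of layers of $\mathcal A$, and $\mathcal A_L$ is finite.

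The automaton $\mathcal A_L$ satisfies (R) by construction. By (4), its decisive loops are not wrong, which is (S). By Proposition 3.3, it is consistent and recognises $L$.

Suppose that $p\in P_x$ and $q\in P_y$ are comparable in $\mathcal A$, with $x\le y$. Then $p$ is comparable with $\pi^{y-x}(q)\in P_x$, so
$$p=\pi^{y-x}(q). \tag{5}$$
In particular, the sets $P_x$ are pairwise disjoint. Taking them as layers, with the transitions of $\mathcal A$ and the parent map $\pi$, we get a layered automaton $\mathcal A'$. The inclusion of $\mathcal A'$ in $\mathcal A$ is an injective morphism. The parent of $\varphi_{x+1}(q)$ is $\varphi_x(\pi(q))$, so the maps $\varphi_x$ together form a surjective strong morphism $\mathcal A'\to\mathcal A_L$. This also bounds the number of states of $\mathcal A_L$.

Finally, every preimage of a leaf of $\mathcal A_L$ is a leaf of $\mathcal A'$. By (5), distinct leaves of $\mathcal A'$ have disjoint subtrees in $\mathcal A$. So $\mathcal A_L$ has at most as many leaves as $\mathcal A$. ∎

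### 4.3 Normality, centrality and safe minimality

This subsection is not needed for Theorem 1.1. It identifies $\mathcal A_L$ with the automaton of [6], and reproves the uniqueness result [6, Thm. 4.1]. In our notation, a consistent layered automaton is

- *normal* if, for every non-root $q$, (N1) every finite word read by $q$ extends by a non-empty word to a loop at $q$, and (N2) $F(r)\neq F(q)$ for each child $r$ of $q$;
- *centralised* if any two states $p,q$ with a common parent and $F(p)\subseteq F(q)$ lie in one SCC;
- *safe minimal* if distinct roots $s,t$ have $L_s\neq L_t$, and distinct states $p,q$ with a common parent have $F(p)\ne F(q)$.

**Proposition 4.5.** *A consistent layered automaton recognising $L$ has these three properties if and only if it is isomorphic to $\mathcal A_L$.*

*Proof.* Suppose that $\mathcal A$ has the three properties. By (N1) it is trim. By (N1) and (N2), a non-root has a loop, and none of its children reads all its loops. So it is active by Lemma 3.2.

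We show by induction that $P_x$ is the whole of layer $x$ and that $\varphi_x$ is injective. For $x=1$ this is safe minimality. If it holds for $x$, then $D$ is layer $x+1$, and each $D(c)$ is the set of children of one state. By centrality, every state of $D(c)$ shares an SCC with a maximal one, so $P_{x+1}=D$. Safe minimality makes $\varphi_{x+1}$ injective. Thus the maps $\varphi_x$ form an isomorphism.

Conversely, $\mathcal A_L$ inherits (N1) from its covers, whose non-root states are active states of a trim automaton. Now run the construction on $\mathcal A=\mathcal A_L$. By counting, $\mathcal A'$ contains all states. So all non-roots are active, which gives (N2). Safe minimality holds because $F((c,X))=X$.

For centrality, take states $(c,X)$ and $(c,Y)$ with $X\subseteq Y$. By (N1) and Definition 4.1, there is $u\in X$ such that $u^{-1}X$ is maximal in $\mathcal F(cu)$. The state $(cu,u^{-1}Y)$ is a value of $\psi$, so $u^{-1}Y\in\mathcal F(cu)$ by Lemma 4.4(a). Hence $u^{-1}X=u^{-1}Y$. The two states thus reach a common state, and by (N1) they lie in one SCC. ∎

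## 5 Minimisation in polynomial time

We now prove item 2 of Theorem 1.1. To carry out the construction of Section 4.2, we must recognise active states and compare the residuals of roots. Both tasks reduce to one test.

**Lemma 5.1.** *Given states $p$ and $q$ of a layered automaton, one can decide in polynomial time whether $K(p)\cap K(q)\neq\emptyset$.*

*Proof.* The set $N$ of common loops at $p$ and $q$ is recognised by a deterministic finite automaton of quadratic size. If $N$ is empty, the answer is no. Otherwise $N$ is a semigroup. Let $H$ consist of the children of $p$ and those of $q$, so that $Hv\subseteq H$ for $v\in N$. Then $K(p)\cap K(q)$ is the set of words of $N$ read by no state of $H$. By Lemma 3.2, it is empty exactly when $N\subseteq F(h)$ for some $h\in H$. These are inclusion tests between deterministic finite automata. ∎

**Lemma 5.2.** *Given roots $s$ and $t$ of a consistent layered automaton recognising $L$, one can decide in polynomial time whether $L_s\subseteq L_t$.*

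*Proof.* We claim that $L_s\not\subseteq L_t$ if and only if, for some word $u$, there are an even state $p$ below $su$ and an odd state $q$ below $tu$ with $K(p)\cap K(q)\ne\emptyset$. This can be tested by reachability in $\mathcal T_1\times\mathcal T_1$ and Lemma 5.1.

If $v\in K(p)\cap K(q)$ for such $p$ and $q$, then $uv^\omega\in L_s\setminus L_t$ by (S). Conversely, if $L_s\setminus L_t$ is non-empty, it contains a word $uv^\omega$. By pumping in $\mathcal T_1\times\mathcal T_1$, we may assume that $v$ is a loop at both $su$ and $tu$. Lemma 3.1 gives $p$ below $su$ and $q$ below $tu$ with $v^i\in K(p)$ and $v^j\in K(q)$ for some $i,j\geq 1$. By (S), $p$ is even and $q$ is odd, and $v^{ij}\in K(p)\cap K(q)$. ∎

*Proof of Theorem 1.1, item 2.* We represent each state $c\in\mathcal C_x$ by the class $\varphi_x^{-1}(c)\subseteq P_x$.

1. Trim $\mathcal A$. Find its active states by Lemma 5.1 with $p=q$. Partition the set $P_1$ of roots according to their residuals by Lemma 5.2.
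2. Given $P_x$ and its partition, read off the sets $D(c)$ from the forest. Compare the languages $F(q)$ within each $D(c)$, and let $P_{x+1}$ be the set of states reachable from maximal ones. Two of these states are in the same class if they lie in the same $D(c)$ and have the same language $F(q)$. Repeat until $P_{x+1}$ is empty.
3. Output the classes, with the transitions induced by $\mathcal A$ and the parent map induced by $\pi$.

By Section 4.2, the output is isomorphic to $\mathcal A_L$. Step 2 is executed at most once for each layer of $\mathcal A$. Each execution needs quadratically many inclusion tests between deterministic finite automata no larger than $\mathcal A$, and one reachability computation. The total time is polynomial. ∎

## 6 Conclusions

The canonical layered automaton can be built like a Zielonka tree, with prefix sets of semigroups of loops in place of sets of letters. Every consistent layered automaton must read each such semigroup from a single state, and this fact accounts for both minimality and efficient minimisation.

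We have not revisited the other results of [6], namely history determinism, the 0-1 probabilistic property and the congruence on tuples, as our proof does not need them. It also leaves untouched their conjecture that $\mathcal A_L$ is minimal among all history deterministic alternating parity automata, since Lemma 4.4 relies on the layered structure of the competing automaton.
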